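\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Mgb}{\mathcal{M}_{g,1}}
\newcommand{\Ig}{\mathcal{I}_g}
\newcommand{\Igb}{\mathcal{I}_{g,1}}
\newcommand{\Lg}{\mathcal{L}_g}
\newcommand{\Lgb}{\mathcal{L}_{g,1}}
\newcommand{\Hg}{\mathcal{H}_g}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\oM}{\overline{\mathbf{M}}}
\newcommand{\ch}{\mathrm{ch}}

\title[Even Miller--Morita--Mumford classes]{Even Miller--Morita--Mumford classes
on Lagrangian and Torelli groups beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Miller--Morita--Mumford classes on Torelli groups in every genus $g$
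by means of the Lagrangian mapping class group. Each monomial of degree at most
$g-2$ in the even classes is rationally non-trivial on the Torelli group of the
closed surface. In particular $e_{2i}\neq0$ for $g\ge 4i+2$. Each polynomial of
degree greater than $g-2$ vanishes on the Torelli group of the surface with one
boundary component. These are counterparts, in half the degree, of Faber's
non-vanishing theorem and Looijenga's vanishing theorem. For closed surfaces we
prove vanishing in a smaller range, and show that the bound $4i+2$ is exact for
$i\le3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $H_g$ be an oriented handlebody of genus $g\ge2$ with boundary $\Sigma_g$.
Put $H:=H_1(\Sigma_g;\Z)$, and let $L$ be the kernel of $H\to H_1(H_g;\Z)$, a
Lagrangian for the intersection pairing. Inside the mapping class group $\Mg$ of
$\Sigma_g$ we consider the \emph{Lagrangian mapping class group} and the
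\emph{Torelli group}
\begin{align*}
\Lg&:=\{f\in\Mg\mid f_\ast(L)=L\},\\
\Ig&:=\{f\in\Mg\mid f_\ast=\mathrm{id}_H\}.
\end{align*}
The former contains both $\Ig$ and the handlebody group $\Hg$. We write $\Mgb$,
$\Lgb$ and $\Igb$ for the corresponding groups of the surface with one boundary
component, fixed pointwise.

The odd Miller--Morita--Mumford classes $e_{2i-1}\in H^{4i-2}(\Mg;\Q)$ come from
the symplectic group, so they vanish on $\Ig$. Whether the even classes $e_{2i}$
survive on $\Ig$ is a question of Morita \cite{mo2}. Sakasai \cite{sa} proposed
to approach it through $\Lg$, and proved that the odd classes vanish there in
large genus. Giansiracusa--Tillmann \cite{gt} proved their integral vanishing on
$\Hg$.

The stable form of the question has recently been settled. Gaifullin \cite{ga}
proved that the rational homology of the Torelli group is finite-dimensional and
algebraic in degrees at most $g-2$. This was the missing hypothesis in the work
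of Kupers--Randal-Williams \cite{krw}. He deduced that the even classes are
algebraically independent on $\Ig$ and $\Igb$ in degrees at most $(2g-2)/3$, so
that $e_{2i}\ne0$ for $g\ge 6i+1$. In the other direction, Looijenga \cite{lo}
showed that all polynomials in the $e_m$ vanish on $\Mg$ above degree $2g-4$, so
that $e_{2i}=0$ for $g\le 2i+1$. Faber \cite{fa} showed that $2g-4$ is optimal
for $\Mg$.

This paper concerns the unstable degrees between these two ranges. For Torelli
groups, the role of $2g-4$ turns out to be played by $g-2$. All degrees below are
cohomological.

\medskip\noindent
\textbf{Main Theorem.} {\itshape Let $g\ge2$ and $i\ge1$.
\begin{itemize}
\item[(A)] Every monomial of degree at most $g-2$ in $e_2,e_4,e_6,\ldots$ is
non-trivial in $H^\ast(\Ig;\Q)$, and also in $H^\ast(\Hg;\Q)$. In particular
$e_{2i}\neq0$ on $\Ig$ for $g\ge4i+2$.
\item[(B)] Every monomial of degree greater than $g-2$ in $e_1,e_2,e_3,\ldots$ is
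trivial in $H^\ast(\Lgb;\Q)$, hence in $H^\ast(\Igb;\Q)$. In particular
$e_{2i}=0$ on $\Igb$ for $g\le4i+1$.
\item[(C)] Every monomial of degree $4i$ is trivial in $H^\ast(\Lg;\Q)$, hence in
$H^\ast(\Ig;\Q)$, if $g\le2\lceil 3i/2\rceil+1$, or if $i\le3$ and $g\le4i+1$.
\end{itemize}}
\medskip

Thus $e_2$, $e_4$ and $e_6$ are non-trivial on $\Ig$ exactly for $g\ge6$,
$g\ge10$ and $g\ge14$ respectively. Note that (A) concerns closed surfaces and
(B) concerns bordered ones. We expect (B) to hold for $\Ig$ as well, which would
make $4i+2$ the exact threshold for every $i$. We have not proved this, and (C)
is what we can show. The two cases do differ: there are infinitely many pairs
$(g,i)$ for which $e_{2i}$ survives on $\Ig$ and dies on $\Igb$
(Remark~\ref{rem:unstable}).

The proof of (A) carries out Sakasai's proposal. Gaifullin's theorem implies that
$\Lg$ and $\Ig$ detect the same classes of $\Mg$ up to degree $g-2$. Doubling a
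surface of genus $\lfloor g/2\rfloor$ gives cycles in $\Lg$ up to the same
degree. The proofs of (B) and (C) combine the relations of Faber--Zagier and
Pixton with the total positivity of a Hankel matrix. After fixing notation in
Section~\ref{sec:prelim}, we proceed as follows.
\begin{itemize}
\item Section~\ref{sec:compare}: Comparison of $\Lg$ with $\Ig$
\item Section~\ref{sec:double}: Non-triviality of the even classes
\item Section~\ref{sec:bordered}: Vanishing on $\Lgb$
\item Section~\ref{sec:closed}: Vanishing for closed surfaces
\item Section~\ref{sec:remarks}: Remarks on the unstable range
\end{itemize}
From now on, cohomology has rational coefficients unless others are displayed.

\section{Lagrangian mapping class groups and characteristic classes}
\label{sec:prelim}

For an oriented $\Sigma_g$-bundle $\pi:E\to B$ with vertical Euler class $e$, one
puts $e_m:=\pi_!(e^{m+1})\in H^{2m}(B)$. This defines $e_m\in H^{2m}(\Mg)$ for
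$m\ge1$, and we use the same symbol for its pull-backs.

Let $\bM_{h,n}$ be the moduli stack of smooth curves of genus $h$ with $n$ marked
points, and $\oM_{h,n}$ its Deligne--Mumford compactification. On these we have
the cotangent classes $\psi_j$, the Chern classes $\lambda_j$ of the Hodge
bundle, and the classes
\[\kappa_m:=\pi_!\bigl(c_1(\omega_{\log})^{m+1}\bigr)\]
of Arbarello--Cornalba \cite{ac}. Here $\omega_{\log}$ is the relative dualizing
sheaf of the universal curve, twisted by the marked sections. If $q$ forgets the
last point, then
\begin{equation}\label{eq:forget}
\kappa_m=q^\ast\kappa_m+\psi_n^m .
\end{equation}
We have $\kappa_m=(-1)^{m+1}e_m$ in $H^\ast(\bM_g)=H^\ast(\Mg)$. Under the
natural map $B\Mgb\to\bM_{g,1}$ the class $\psi_1$ pulls back to zero, so
$\kappa_m$ again pulls back to $(-1)^{m+1}e_m$ for $m\ge1$.

Put $\Gamma:=Sp(2g,\Z)$, and let $\sigma:\Mg\to\Gamma$ be the action on $H$.
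Since $Sp(2g,\R)\simeq U(g)$, the flat symplectic bundle over $B\Gamma$ with
fiber $H\otimes\R$ underlies a complex vector bundle $\eta$ of rank $g$. By
\cite{mu,mo1}, the class $e_{2j-1}$ is a non-zero multiple of
$\sigma^\ast\ch_{2j-1}(\eta)$.

\begin{lem}\label{lem:odd}
For every $g\ge2$, the classes $\ch_{2j-1}(\eta)$ and $e_{2j-1}$ pull back to
zero on $\Lg$ and on $\Lgb$.
\end{lem}

\begin{proof}
Over $B\Lg$, the symplectic bundle has a Lagrangian subbundle with fiber
$L\otimes\R$. A compatible complex structure identifies the pull-back of $\eta$
with the complexification of this subbundle. The pull-back is therefore
isomorphic to its conjugate, and its odd Chern character vanishes. Finally,
$\Lgb$ maps to $\Lg$.
\end{proof}

\section{Comparison of $\Lg$ with $\Ig$}\label{sec:compare}

In this section $g\ge3$. We use two known results. A representation of $\Gamma$
is called \emph{algebraic} if it is the restriction of a finite-dimensional
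rational representation of the algebraic group $Sp_{2g}$. Such a representation
is a direct sum of irreducible ones.

\begin{thm}[Gaifullin \cite{ga}]\label{thm:ga}
For $k\le g-2$, the space $H^k(\Ig)$ is a finite-dimensional algebraic
representation of $\Gamma$.
\end{thm}

\begin{thm}[Borel \cite{bo}, in the range of Tshishiku {\cite[Theorem 2]{ts}}]
\label{thm:borel}
In degrees at most $g-1$, the ring $H^\ast(\Gamma)$ is the polynomial algebra on
$\ch_1(\eta),\ch_3(\eta),\ldots$, and $H^\ast(\Gamma;V)=0$ for every non-trivial
irreducible algebraic representation $V$.
\end{thm}

We compare $B\Ig$ with a homotopy fiber, a device used for high-dimensional
manifolds by Ebert--Randal-Williams \cite{er}. The odd Chern character defines a
map
\[f:B\Gamma\longrightarrow K:=\prod_{2\le 4j-2\le g-1}K(\Q,4j-2),\]
which induces an isomorphism on cohomology in degrees at most $g-1$. Let $X$ be
its homotopy fiber. It is connected, because $K$ is simply connected.

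\begin{lem}\label{lem:X}
If $V$ is an algebraic representation of $\Gamma$, then $H^p(X;V)=0$ for
$1\le p\le g-2$.
\end{lem}

\begin{proof}
We may assume that $V$ is irreducible. Let $V=\Q$, and suppose that $p$ is the
least positive integer with $H^p(X)\neq0$. The Serre exact sequence
\[H^p(K)\to H^p(\Gamma)\to H^p(X)\to H^{p+1}(K)\to H^{p+1}(\Gamma)\]
shows that $p\ge g-1$.

Now let $V$ be non-trivial. The fibration $\Omega K\to X\to B\Gamma$ is pulled
back from $K$, so $\Gamma$ acts trivially on $H^\ast(\Omega K)$. Its spectral
sequence has $E_2^{p,q}=H^p(\Gamma;V)\otimes H^q(\Omega K)$, which vanishes for
$p\le g-1$.
\end{proof}

\begin{thm}\label{thm:compare}
For $k\le g-2$, the restriction maps $H^k(\Mg)\to H^k(\Lg)$ and
$H^k(\Mg)\to H^k(\Ig)$ have the same kernel.
\end{thm}

\begin{proof}
Let $Y$ be the homotopy fiber of $f\circ B\sigma:B\Mg\to K$. There is a fibration
\[B\Ig\longrightarrow Y\longrightarrow X,\]
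pulled back from $B\Mg\to B\Gamma$. By Theorem~\ref{thm:ga} and
Lemma~\ref{lem:X}, we have $H^p(X;H^{k-p}(\Ig))=0$ for $1\le p\le k$. Hence
$H^k(Y)\to H^k(\Ig)$ is injective.

By Lemma~\ref{lem:odd}, the composition $B\Lg\to B\Mg\to K$ is null-homotopic, so
$B\Lg\to B\Mg$ lifts to $Y$. A class in $H^k(\Mg)$ which vanishes on $\Ig$
therefore vanishes on $Y$, and then on $\Lg$. The converse follows from
$\Ig\subset\Lg$.
\end{proof}

\section{Non-triviality of the even classes}\label{sec:double}

Write $g=2h+n-1$ with $n\in\{1,2\}$, so that $h=\lfloor g/2\rfloor$, and assume
$h\ge2$. Let $P_{h,n}$ be the pure mapping class group of a surface of genus $h$
with $n$ marked points. Then $H^\ast(P_{h,n})=H^\ast(\bM_{h,n})$.

Take the universal curve $C\to BP_{h,n}$, and replace each marked point by its
circle of tangent directions. This gives a bundle $E_+$ whose fiber $S$ has genus
$h$ and $n$ boundary circles. These circles are allowed to rotate. Let $E_-$ be a
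copy of $E_+$ with the fibers oppositely oriented, and glue $E_+$ to $E_-$ by the
identity of the boundary. The result $E$ is the fiberwise boundary of a bundle
with fiber $S\times[0,1]\cong H_g$. Its monodromy is thus a homomorphism
\[D:P_{h,n}\longrightarrow\Hg\subset\Lg .\]

\begin{lem}\label{lem:double}
We have $D^\ast e_{2k}=-2\kappa_{2k}$ for every $k\ge1$.
\end{lem}

\begin{proof}
Along $N:=E_+\cap E_-$, the vertical tangent bundle of $E$ is trivialized by the
direction pointing into $E_+$. Hence its Euler class lifts to
\[(e_+,e_-)\in H^2(E,N)=H^2(E_+,N)\oplus H^2(E_-,N),\]
and $D^\ast e_m=\pi_!(e_+^{m+1})+\pi_!(e_-^{m+1})$.

Near a marked point with local coordinate $z$, the radial field $z\,\partial_z$
generates $\omega_{\log}^{-1}$. So the blow-down $E_+\to C$ identifies $e_+$ with
a lift of $-c_1(\omega_{\log})$ to the cohomology of $C$ relative to the marked
sections. It follows that $\pi_!(e_+^{m+1})=(-1)^{m+1}\kappa_m$. Reversing the
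orientation of the fibers changes the sign of both the Euler class and $\pi_!$.
Therefore $\pi_!(e_-^{m+1})=(-1)^m\pi_!(e_+^{m+1})$, and the lemma follows.
\end{proof}

The next lemma is a standard consequence of Faber's work. We use the following
facts.
\begin{itemize}
\item[(i)] The class $\lambda_h\lambda_{h-1}$ pulls back to zero on the
normalization of each boundary divisor of $\oM_{h,n}$ whose general member has no
component of geometric genus $h$ \cite{fa}.
\item[(ii)] $\int_{\oM_{h,1}}\psi_1^{h-1}\lambda_h\lambda_{h-1}>0$ \cite{fa}.
\item[(iii)] The integral over $\oM_{h,n}$ of a monomial in the classes $\psi_j$,
$\lambda_j$ and $q^\ast\kappa_m$ is non-negative.
\end{itemize}
To see (iii), rewrite the integral over a fiber power of the universal curve. The
integrand becomes a product of Chern classes of the Hodge bundle and of line
bundles, all of which are nef. Such products have non-negative degree
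\cite{fl,dps}.

\begin{lem}\label{lem:socle}
Let $m_1,\ldots,m_\ell$ be positive integers with sum $r\le h-1$. Then
$\kappa_{m_1}\cdots\kappa_{m_\ell}$ is non-zero in $H^{2r}(\bM_{h,n})$.
\end{lem}

\begin{proof}
Consider on $\oM_{h,n}$ the class
\[\gamma:=\begin{cases}
\psi_1^{h-1-r}\lambda_h\lambda_{h-1}&(n=1),\\
\psi_1\psi_2^{h-1-r}\lambda_h\lambda_{h-1}&(n=2).
\end{cases}\]
It pulls back to zero on the normalization of every boundary divisor. Indeed, (i)
covers all of them except the divisor of $\oM_{h,2}$ where the two points lie on
a rational tail, and $\psi_1$ vanishes on that divisor. A class on $\oM_{h,n}$
which vanishes on $\bM_{h,n}$ is a sum of Gysin images from these normalizations
\cite[Corollaire 8.2.8]{de}. So it suffices to show that
$\int\kappa_{m_1}\cdots\kappa_{m_\ell}\,\gamma>0$.

Expand each factor by \eqref{eq:forget}. By (iii), the integral is at least
$\int\psi_n^r\gamma$. For $n=1$ this is the number in (ii). For $n=2$ it is
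$2h-1$ times that number, by the dilaton equation.
\end{proof}

\begin{thm}\label{thm:nonvanish}
If $g\ge4i+2$, then every monomial of degree $4i$ in the even classes is
non-trivial on $\Hg$, on $\Lg$ and on $\Ig$.
\end{thm}

\begin{proof}
We have $2i\le h-1$. By Lemmas~\ref{lem:double} and~\ref{lem:socle}, the monomial
has non-zero pull-back under $D$. It is therefore non-trivial on $\Hg$ and $\Lg$.
Since $4i\le g-2$, Theorem~\ref{thm:compare} shows that it is non-trivial on
$\Ig$.
\end{proof}

This proves part (A) of the Main Theorem.

\section{Vanishing on $\Lgb$}\label{sec:bordered}

We first recall the relations to be used. Put
\[A(t):=\sum_{k\ge0}\frac{(6k)!}{(3k)!\,(2k)!}\,t^k,\qquad
B(t):=\sum_{k\ge0}\frac{6k+1}{6k-1}\,\frac{(6k)!}{(3k)!\,(2k)!}\,t^k .\]
Take variables $p_w$ for the positive integers $w\not\equiv2\pmod3$, and give
$p_w$ \emph{weight} $w$. Define $\Psi$ and $l_m\in\Q[[p]]$ by
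\begin{align*}
\Psi&:=(1+p_3t+p_6t^2+\cdots)A(t)+(p_1+p_4t+p_7t^2+\cdots)B(t),\\
\log\Psi&=\sum_{m\ge0}l_mt^m .
\end{align*}
On $\bM_{g,n}$, where $\kappa_0=2g-2+n$, put
\[\mathcal E:=\exp\Bigl(-\sum_{m\ge0}l_m\kappa_mt^m\Bigr).\]

\begin{thm}[Pandharipande--Pixton \cite{pp}, Pandharipande--Pixton--Zvonkine
\cite{ppz}]\label{thm:FZ}
Let $\nu$ be a monomial of weight $w$ in the variables $p$, and suppose that
$\delta:=3r-g-1-w\ge0$. The coefficient of $t^r\nu$ vanishes
\begin{itemize}
\item[(1)] in $\mathcal E$ on $\bM_g$, if $\delta$ is even;
\item[(2)] in $\mathcal E\cdot A(\psi_1t)$ on $\bM_{g,1}$, if $\delta$ is even;
\item[(3)] in $\mathcal E\cdot B(\psi_1t)$ on $\bM_{g,1}$, if $\delta$ is odd.
\end{itemize}
\end{thm}

Here (1) are the Faber--Zagier relations. Parts (2) and (3) are the restrictions
to $\bM_{g,1}$ of Pixton's relations \cite{pi}, with the marked point labelled
$0$ and $1$ respectively.

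Fix $i\ge1$ and a linear form $\phi$ on $H^{4i}(\Lgb)$. Writing $[\,\cdot\,]_r$
for the coefficient of $t^r$, define
\begin{equation}\label{eq:F}
F(x_1,\ldots,x_i):=\phi\Bigl(\Bigl[\exp\Bigl(-\sum_{k=1}^i
x_k\kappa_{2k}t^{2k}\Bigr)\Bigr]_{2i}\Bigr).
\end{equation}
We say that a monomial $\prod x_k^{\mu_k}$ has \emph{size} $\sum k\mu_k$. Every
monomial of $F$ has size $i$. By Lemma~\ref{lem:odd}, $F=0$ if and only if $\phi$
annihilates all monomials of degree $4i$ in the $e_m$.

\begin{lem}\label{lem:order}
The series $F(l_2,l_4,\ldots,l_{2i})$ has no term of weight at most $6i-g-1$.
\end{lem}

\begin{proof}
On $\Lgb$, the class $\psi_1$ and the odd classes vanish. Since $A(0)=1$ and
$B(0)=-1$, parts (2) and (3) of Theorem~\ref{thm:FZ} together say that
\[\phi([\mathcal E]_{2i})=(1-p_1)^{1-2g}F(l_2,\ldots,l_{2i})\]
has no term of weight at most $6i-g-1$. The first factor is a unit.
\end{proof}

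We shall show that a non-zero $F$ cannot vanish to such a high order. The first
step is an elementary multiplicity estimate.

\begin{lem}\label{lem:mult}
Let $F\in\Q[x_1,\ldots,x_i]$ be non-zero, with all monomials of size at most $i$.
Let $x_1(y),\ldots,x_i(y)$ be power series in $y_1,\ldots,y_i$, and suppose that
all leading principal minors of $M:=(\partial x_k/\partial y_l)(0)$ are non-zero.
Then $F(x(y))$ contains a monomial $\prod y_k^{\mu_k}$ with $\sum k\mu_k\le i$.
\end{lem}

\begin{proof}
Let $T(\xi)$ be the non-zero homogeneous part of lowest ordinary degree of
$F(x(0)+\xi)$. Its monomials have size at most $i$. As $M$ is invertible, $T(My)$
is the homogeneous part of lowest ordinary degree of $F(x(y))$.

The hypothesis gives $M=M_-M_+$, with $M_-$ invertible and lower triangular and
$M_+$ upper unitriangular. Substituting $M_-$ replaces each variable by a
combination of variables of smaller or equal index. Hence
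$T'(\xi):=T(M_-\xi)$ is non-zero, and its monomials have size at most $i$.
Substituting $M_+$ adds to each variable only variables of larger index. So the
terms of least size in $T(My)=T'(M_+y)$ are exactly those of $T'(y)$.
\end{proof}

Next we verify the hypothesis on minors. Put $\theta:=t\,d/dt$. The quotient of
the $k$-th coefficient of $A$ by the preceding one is $12(6k-1)(6k-5)/k$, which
gives
\begin{equation}\label{eq:ODE}
144t\,(6\theta+1)A=144t\,(6\theta-1)B=A+B .
\end{equation}
Define numbers $c_m$ by $\sum_{m\ge0}c_mt^m:=((6\theta+1)A)/A$. Then
\begin{equation}\label{eq:c}
\frac BA=-1+144\sum_{m\ge0}c_mt^{m+1},\qquad
\theta\log A=\frac16\sum_{m\ge1}c_mt^m .
\end{equation}

\begin{lem}\label{lem:hankel}
Every minor of the Hankel matrix $(c_{m+n})_{m,n\ge0}$ is positive.
\end{lem}

\begin{proof}
Put $x=432t$ and $\Phi(a,b):=\sum_k(a)_k(b)_kx^k/k!$, where $(a)_k$ is the rising
factorial. Then $A=\Phi(\frac56,\frac16)$ and
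$(6\theta+1)A=\Phi(\frac56,\frac76)$. The series $\Phi$ is symmetric in $a$ and
$b$, and satisfies
\[\Phi(a,b+1)-\Phi(a,b)=ax\,\Phi(a+1,b+1).\]
Iterating this identity gives Gauss's continued fraction
\[\sum_{m\ge0}c_mt^m=
\cfrac{1}{1-\cfrac{\frac56x}{1-\cfrac{\frac76x}{1-\cfrac{\frac{11}6x}{1-\cdots}}}}\ ,\]
all of whose coefficients are positive. By Stieltjes' theorem \cite{st}, we have
$c_m=\int z^m\,d\rho(z)$ for a positive measure $\rho$ on $[0,\infty)$ with
infinite support. For increasing sequences $(m_a)$ and $(n_b)$ of length $N$, it
follows that
\[\det(c_{m_a+n_b})=\int_{z_1<\cdots<z_N}
\det(z_j^{m_a})\det(z_j^{n_b})\,d\rho^{\otimes N}.\]
Both generalized Vandermonde determinants are positive when $z_1>0$, and
non-negative when $z_1=0$.
\end{proof}

We introduce one more variable $s$, of weight $0$, and put
\begin{equation}\label{eq:x}
x_k:=(1+s)^k\,l_{2k}\qquad(k\ge1).
\end{equation}
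Then $F(x_1,\ldots,x_i)=(1+s)^iF(l_2,\ldots,l_{2i})$, so the weights which occur
in this series are not affected by $s$.

\begin{lem}\label{lem:jac}
Let $y_1,y_2,\ldots$ be either of the sequences
\begin{align*}
\mathrm{(I)}\quad&s,\ p_1,\ p_4,\ p_6,\ p_7,\ p_{10},\ p_{12},\ p_{13},\ \ldots
&&(w\equiv0,1,4\bmod6),\\
\mathrm{(II)}\quad&s,\ p_4,\ p_6,\ p_{10},\ p_{12},\ \ldots
&&(w\equiv0,4\bmod6).
\end{align*}
Then $\det(\partial x_k/\partial y_l)_{1\le k,l\le N}$ is non-zero at the origin
for every $N$.
\end{lem}

\begin{proof}
By \eqref{eq:c}, at the origin we have
\[\frac{\partial x_k}{\partial p_{6a}}=\delta_{ak},\qquad
\frac{\partial x_k}{\partial s}=\frac{c_{2k}}{12},\qquad
\frac{\partial x_k}{\partial p_{3j+1}}=144\,c_{2k-1-j}\quad(j<2k).\]
Up to a constant factor, $s$ behaves as the case $j=-1$ of the last formula, and
we count it as such.

The variables $y_1,\ldots,y_N$ consist of $p_6,\ldots,p_{6m}$ for some $m\ge0$,
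together with the variables belonging to a set $J$ of $N-m$ indices $j$. Since
$p_{6m+6}$ does not occur, we have $j\le2m+1$ for all $j\in J$. Expand the
determinant along the columns of $p_6,\ldots,p_{6m}$. What remains is a non-zero
multiple of
\[\det(c_{2k-1-j})_{m<k\le N,\ j\in J}.\]
All subscripts here are non-negative. Up to sign, this is a minor of the Hankel
matrix, so it is non-zero by Lemma~\ref{lem:hankel}.
\end{proof}

\begin{thm}\label{thm:bordered}
Suppose that $g\le4i+1$, or that $g=4i+2$ and $i\equiv2\pmod3$. Then every
monomial of degree $4i$ in the $e_m$ vanishes on $\Lgb$.
\end{thm}

\begin{proof}
Otherwise we can choose $\phi$ with $F\ne0$. Let $y_1,\ldots,y_i$ be the first
$i$ members of the sequence (I), and set all other variables to zero. By
Lemmas~\ref{lem:mult} and~\ref{lem:jac}, the series $F(x(y))$ contains a monomial
$\prod y_k^{\mu_k}$ with $\sum k\mu_k\le i$.

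The weights of $y_{3m+1}$, $y_{3m+2}$ and $y_{3m+3}$ are $6m$, $6m+1$ and $6m+4$.
Thus $y_k$ has weight at most $2k-2$, and our monomial has weight at most $2i-2$.
If $g\le4i+1$, then $2i-2\le6i-g-1$, which contradicts Lemma~\ref{lem:order}.

Now let $i\equiv2\pmod3$. Then $y_i$ has weight $2i-3$, and every other monomial
with $\sum k\mu_k\le i$ has weight at most $2i-4$. We reach the same
contradiction for $g=4i+2$.
\end{proof}

A monomial whose degree is not divisible by $4$ contains an odd class. Hence
Theorem~\ref{thm:bordered} and Lemma~\ref{lem:odd} prove part (B) of the Main
Theorem.

\section{Vanishing for closed surfaces}\label{sec:closed}

On a closed surface we have only the relations of one parity. Let $\phi$ now be a
linear form on $H^{4i}(\Lg)$, and define $F$ by \eqref{eq:F}. For a series $S(t)$
write $\overline S(t):=S(-t)$, and put
\[\Psi\overline\Psi=\sum_{k\ge0}G_kt^{2k}.\]
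We have $\log(\Psi\overline\Psi)=2\sum l_{2k}t^{2k}$. So the tuples
$(l_2,\ldots,l_{2i})$ and $(G_1/G_0,\ldots,G_i/G_0)$ are related by an invertible
polynomial substitution which preserves size. Consequently
\begin{equation}\label{eq:R}
R:=\phi([\mathcal E]_{2i})=G_0^{1-g}F(l_2,\ldots,l_{2i})
=\sum_{\ell=1}^iG_0^{1-g-\ell}F_\ell(G_1,\ldots,G_i),
\end{equation}
where $F_\ell$ is a polynomial whose monomials have size $i$ and ordinary degree
$\ell$. We have $F=0$ if and only if all the $F_\ell$ vanish. By
Theorem~\ref{thm:FZ}\,(1),
\begin{equation}\label{eq:parity}
\text{$R$ has no term of weight $w\le6i-g-1$ with $w\equiv g+1\bmod2$.}
\end{equation}
We also record two identities, which follow from \eqref{eq:ODE} by
differentiating the products:
\begin{equation}\label{eq:wronski}
A\overline B+\overline AB=-2,\qquad
(6\theta-2)(B\overline B)=-(6\theta+2)(A\overline A).
\end{equation}

\begin{thm}\label{thm:closed}
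If $g\le2\lceil3i/2\rceil+1$, then every monomial of degree $4i$ in the $e_m$
vanishes on $\Lg$.
\end{thm}

\begin{proof}
Suppose that $F\neq0$. Let $\Psi_0$ be obtained from $\Psi$ by keeping only the
variables of even weight. Thus $\Psi_0=aA+bB$, where $a(t)$ is even and $b(t)$ is
odd, and $G_0=1$ for $\Psi_0$. We claim that there is a non-zero polynomial $F'$,
with all monomials of size $i$, such that $F'(l_2,\ldots,l_{2i})$, evaluated for
$\Psi_0$, has no term of weight at most $6i-2\lfloor g/2\rfloor-2$.

If $g$ is odd, then $F'=F$ has this property by \eqref{eq:parity}. If $g$ is
even, we apply \eqref{eq:parity} to $\Psi=\Psi_0+p_1a^{-1}B$. This is legitimate,
because it amounts to replacing each $p_{6k+1}$ by a polynomial of the same
weight and each $p_{6k+3}$ by zero. By \eqref{eq:wronski},
\[\Psi\overline\Psi=\Psi_0\overline\Psi_0-2p_1+O(p_1^2).\]
So only $G_0$ changes to first order, and the coefficient of $p_1$ in $R$ is
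\[2\sum_\ell(g-1+\ell)F_\ell(G_1,\ldots,G_i).\]
It has no term of weight at most $6i-g-2$. Rewriting this polynomial in terms of
$l_2,\ldots,l_{2i}$ gives a non-zero $F'$, and the claim holds.

Now apply Lemmas~\ref{lem:mult} and~\ref{lem:jac} to $F'$ and the sequence (II).
The $k$-th member of this sequence has even weight at most $3k-2$. Hence
$F'(l_2,\ldots,l_{2i})$ has a term of weight at most $2\lfloor3i/2\rfloor-2$.
Comparing with the claim, we get $\lfloor g/2\rfloor>\lceil3i/2\rceil$, contrary
to the hypothesis.
\end{proof}

\begin{thm}\label{thm:small}
Let $i\le3$. A monomial of degree $4i$ in the even classes is non-trivial on
$\Ig$ if and only if $g\ge4i+2$. The same holds for $\Lg$ and $\Hg$.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:nonvanish} and~\ref{thm:closed}, it remains to show that
$F=0$ when $i\in\{2,3\}$ and $g\in\{4i,4i+1\}$.

Take $\Psi=A+pB$ with $p=p_1$. By \eqref{eq:wronski},
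\[G_0=(1-p)^2,\qquad
G_k=\gamma_k\Bigl(1-\frac{6k+1}{6k-1}\,p^2\Bigr)\quad(k\ge1),\]
where $A\overline A=\sum\gamma_kt^{2k}$. Each $\gamma_k$ is positive, because
$\log A$ has positive coefficients by \eqref{eq:c} and Lemma~\ref{lem:hankel}.
For $1\le\ell\le i\le3$ there is exactly one partition $(k_1,\ldots,k_\ell)$ of
$i$ into $\ell$ parts. Hence $R=\sum_\ell\alpha_\ell u_\ell$, where
$\alpha_\ell=0$ if and only if $F_\ell=0$, and
\[u_\ell=(1-p)^{2-2g-2\ell}\prod_{j=1}^\ell
\Bigl(1-\frac{6k_j+1}{6k_j-1}\,p^2\Bigr).\]

By \eqref{eq:parity}, the coefficients of $p,p^3,\ldots,p^{2i-1}$ in $R$ vanish
if $g=4i$, and those of $1,p^2,\ldots,p^{2i-2}$ vanish if $g=4i+1$. For each
$u_\ell$, divide these $i$ coefficients by the first of them. The remaining
ratios, to two decimal places, are as follows.
\[\begin{array}{c|ccc}
(i,g)&\ell=1&\ell=2&\ell=3\\\hline
(2,8)&49.82&60.53&\\
(2,9)&169.82&207.20&\\
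(3,12)&(107.22,\ 3973.92)&(123.42,\ 5157.35)&(140.80,\ 6588.88)\\
(3,13)&(349.88,\ 23358.71)&(403.42,\ 30418.44)&(460.80,\ 38972.88)
\end{array}\]
In each of the first two rows the numbers are distinct. In each of the last two
rows the points are not collinear: the consecutive slopes are about $73$ and $82$
in one, and about $132$ and $149$ in the other. So in every case all
$\alpha_\ell$ vanish.
\end{proof}

This completes the proof of the Main Theorem.

\section{Remarks on the unstable range}\label{sec:remarks}

\begin{remark}\label{rem:unstable}
In the stable range, the invariant parts of $H^\ast(\Ig)$ and $H^\ast(\Igb)$
agree \cite{ga}. This fails in degree $g-2$. Indeed, let $i\equiv2\pmod3$ and
$g=4i+2$. By Theorems~\ref{thm:nonvanish} and~\ref{thm:bordered}, the class
$e_{2i}$ is non-trivial on $\Ig$ and trivial on $\Igb$. The first example is
$e_4$ in genus $10$.
\end{remark}

\begin{remark}
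Let $e$ be the Euler class on the Torelli group of a surface with one marked
point. Since $\pi_!(e^{2i+1})=e_{2i}$, Theorem~\ref{thm:nonvanish} shows that
$e^k\neq0$ there whenever $k$ is odd and $2k\le g$.
\end{remark}

\begin{remark}
For $i\ge4$, our results do not decide whether $e_{2i}$ vanishes on $\Ig$ when
$2\lceil3i/2\rceil+2\le g\le4i+1$. By Lemma~\ref{lem:odd}, it vanishes whenever
it is a multiple of $e_1$ in $H^\ast(\Mg)$. The hard Lefschetz property for the
tautological ring, conjectured by Faber \cite{fa}, would give this for all
$g\le4i+1$. That conjecture cannot be assumed, since Pixton \cite{pi2} has shown
that the tautological ring is not Gorenstein in genus $25$. A sufficient
algebraic statement is that \eqref{eq:parity} forces $F=0$ for $g\le4i+1$. For
bordered surfaces, the range $4i+2\le g\le6i$ is left open here, apart from the
case in Remark~\ref{rem:unstable}.
\end{remark}

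\end{document}
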